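\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\GSpin}{\operatorname{GSpin}}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
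\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}

\begin{document}

\title{Irreducible restrictions for the orthogonal Lie algebras\\ with arbitrary $p$-character}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X\subset Y$ be the usual embedding of a group of type $B_n$ in a group of type $D_{n+1}$, in characteristic $p>0$. Cavallin and Testerman determined the $p$-restricted irreducible $Y$-modules on which $X$ acts irreducibly. For the Lie algebra, this is the case of $p$-character zero. We classify all irreducible $\Lie(Y)$-modules that remain irreducible for $\Lie(X)$, for every $p$-character and every prime $p$. The congruences of Cavallin and Testerman turn out to express a single quadratic matrix identity. For $p>3$ we go on to treat all connected reductive subgroups of the simply laced simple groups with simple Lie algebra.
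\end{abstract}

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic $p>0$. An \emph{irreducible triple} $(X,Y,V)$ consists of a simple algebraic group $Y$, a proper closed subgroup $X$, and a $Y$-module $V$ that is irreducible for $X$. For connected $X$, such triples were classified by Dynkin \cite{Dyn} over the complex numbers, and by Seitz \cite{Sei} and Testerman \cite{Tes} over $K$. Cavallin and Testerman \cite[Theorem 1.2]{CT} corrected the entry for $(B_n,D_{n+1})$. They found a family of highest weights defined by a chain of congruences, similar to a family of Ford \cite{Ford}. Related work deals with disconnected subgroups \cite{BMT} and with restrictions having two composition factors \cite{Cav,Sch}.

These results concern rational modules. By Curtis's theorem \cite{Cur}, the $p$-restricted irreducible modules of a simply connected group are the irreducible modules of its Lie algebra on which every $x^p-x^{[p]}$ vanishes. On a general irreducible module, $x^p-x^{[p]}$ acts as $\chi(x)^p$ for a linear form $\chi$, called the \emph{$p$-character}, and every linear form occurs. The theorem of \cite{CT} thus settles the case $\chi=0$ of a problem that makes sense for all $\chi$.

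We have two aims. The first is to solve this problem for all $\chi$ and all $p$. The second is to decide which other reductive subgroups give examples once $\chi\neq0$ is allowed.

\subsection*{Statement of results}

Let $n\geq2$ and $m=n+1$. Let $W$ be a $K$-space of dimension $2m$ with a quadratic form $q$ whose polar form $(\ ,\ )$ is non-degenerate. Fix $z\in W$ with $q(z)=1$. Let $Y=\GSpin(W)$, let $X=\GSpin_{2n+1}(K)$ be the stabilizer of $z$, and put $\g=\Lie(Y)$ and $\h=\Lie(X)$. The reflection $w\mapsto w-(w,z)z$ induces a graph automorphism of $\g$; we denote both by $\sigma$. The twist of a module $V$ by $\sigma$ is written ${}^\sigma V$.

For odd $p$, the algebras $\g$ and $\h$ are the direct sums of $\so_{2n+2}$ and $\so_{2n+1}$ with a common one-dimensional centre, which has no effect on the problem. For $p=2$ it matters that we use $\GSpin$. This still covers the setting of \cite{CT}, because irreducible rational modules of $\Spin(W)$ extend to $Y$.

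The algebra $\g$ is spanned by the products $F(u,v)=uv$ $(u,v\in W)$ in the Clifford algebra. Write $\cc$ for the identity of the Clifford algebra, viewed as an element of $\g$. A \emph{standard basis} of $W$ is a basis of singular vectors $w_{\pm1},\dots,w_{\pm m}$ with $(w_a,w_b)=\delta_{a,-b}$. Given one, let $F$ be the matrix with entries $F_{ab}=F(w_a,w_{-b})$ in the enveloping algebra $U(\g)$.

\begin{defn}
A $\g$-module $V$ is \emph{quadratic} if the matrix $F^2-(n+\cc)F$ becomes a scalar multiple of the identity matrix when its entries act on $V$.
\end{defn}

This does not depend on the basis. A standard basis also determines a Cartan subalgebra $\ft$ and Chevalley generators $e_i,f_i,h_i$ $(1\leq i\leq m)$, numbered as in Bourbaki. For $\lambda\in\ft^*$ set $a_i=\lambda(h_i)$, and put $b_n=a_{n+1}$, $b_{n+1}=a_n$ and
\[
b_i=a_i+2(a_{i+1}+\dots+a_{n-1})+a_n+a_{n+1}+n-i\qquad(1\leq i<n).
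\]
For $I\subset\{1,\dots,m\}$, let $L_I(\lambda)$ be the irreducible module of highest weight $\lambda$ on which $f_i^p=1$ for $i\in I$, while all other root vectors have $p$th power zero (see Section~\ref{modules}). Our main result is the following.

\begin{thm}\label{main}
Let $p$ be any prime, and let $V$ be an irreducible $\g$-module with $p$-character $\chi$ and $\dim V>1$. The following are equivalent.
\begin{enumerate}
\item $\h$ acts irreducibly on $V$.
\item $\End_\h(V)=K$.
\item $V$ is quadratic and ${}^\sigma V\not\cong V$.
\item For some standard basis of $W$ we have $V\cong L_I(\lambda)$, where one of the following holds.
\begin{itemize}
\item[\rm(a)] $I=\emptyset$, $a_1=\dots=a_n=0$ and $a_{n+1}\notin\Fp$.
\item[\rm(b)] Either $I=\{1,3,\dots,2k-1\}$ with $0\leq2k\leq n+1$, or else $p=2$ and $I=\{1,3,\dots,2k-3\}\cup\{n,n+1\}$ with $2\leq2k\leq n+1$. All $a_i$ lie in $\Fp$, and
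\begin{gather}
b_i=0\ \text{ whenever }a_i\neq0\text{ or }i\in I,\label{cong}\\
\chi\circ\sigma\neq\chi\quad\text{or}\quad a_n\neq a_{n+1}.\label{moved}
\end{gather}
\end{itemize}
\end{enumerate}
\end{thm}

The basis in (iv) is not required to bear any relation to $z$.

\begin{remk}
Take $\chi=0$, so that $I=\emptyset$. Conditions \eqref{cong} and \eqref{moved} force exactly one of $a_n,a_{n+1}$ to vanish, say $a_{n+1}=0$. Then $b_n=0$. If $a_i,a_j$ are consecutive non-zero coefficients, with $i<j$, then $b_i-b_j=a_i+a_j+j-i$. Hence \eqref{cong} is exactly the system of congruences in \cite[Theorem 1.2]{CT}. Irreducibility for $X$ and for $\h$ agree on $p$-restricted modules, by Curtis's theorem and the weight count in \cite[Proposition 3.6(i)]{CT}. So for $p>0$ that theorem is the case $\chi=0$ of Theorem~\ref{main}.
\end{remk}

For odd $p$, the dimensions of the new modules reduce to those of restricted ones.

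\begin{prop}\label{dimension}
Let $p$ be odd. In case \textup{(a)}, $\dim V=p^{n(n+1)/2}$. In case \textup{(b)},
\[
\dim V=p^{k(2n+1-2k)}\dim L',
\]
where $W'=\langle w_a:|a|>2k\rangle$ and $L'$ is the restricted irreducible $\so(W')$-module whose highest weight is the restriction of $\lambda$.
\end{prop}

For example, let $p=3$, $I=\{1\}$ and $(a_1,\dots,a_6)=(0,0,1,1,1,0)$. Then $L'$ is Scheinmann's $384$-dimensional module, which was the starting point of \cite{CT}. We obtain an $\so_{12}$-module of dimension $3^9\cdot384$ that is irreducible for $\so_{11}$.

\subsection*{Other subgroups}

Our second theorem covers all connected reductive subgroups of $D_{n+1}$, and types $A$ and $E$ as well. A module is called \emph{minuscule} if it is restricted and irreducible with minuscule highest weight.

\begin{thm}\label{general}
Let $p>3$. Let $Y$ be a simply connected simple group of type $A_\ell$, $D_\ell$ or $E_\ell$, with $p\nmid\ell+1$ in type $A_\ell$. Let $X$ be a proper closed connected reductive subgroup, and let $V$ be an irreducible $\Lie(Y)$-module that is neither trivial nor minuscule. Then $\Lie(X)$ acts irreducibly on $V$ if and only if the following three conditions hold.
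\begin{enumerate}
\item $X=Y^\Gamma$ for a group $\Gamma$ of graph automorphisms preserving a pinning, and $(X,Y,\Gamma)$ is one of
\[
(B_n,D_{n+1},S_2),\quad(C_n,A_{2n-1},S_2),\quad(F_4,E_6,S_2),\quad(G_2,D_4,S_3).
\]
\item The quadratic Casimir element of $\Lie(X)$ acts on $V$ by a scalar.
\item ${}^\gamma V\not\cong V$ for all $1\neq\gamma\in\Gamma$.
\end{enumerate}
For the first pair, \textup{(ii)} means that $V$ is quadratic. For the other three pairs, and $V$ of non-zero $p$-character, \textup{(ii)} holds if and only if $\dim V=p^d$, where $d=2n-1$, $11$, $5$ respectively.
\end{thm}

\begin{remk}
Each of the last three pairs has non-restricted examples. Indeed, every $\chi$ in the minimal nilpotent orbit has an irreducible module of dimension $p^d$ \cite{PT}, and a general such $\chi$ has trivial stabilizer in $\Gamma$. The pair $(G_2,D_4)$ has no non-trivial restricted example. Theorem~\ref{main}, applied to the three overgroups of type $B_3$, would require exactly one of any two of $a_1,a_3,a_4$ to vanish. We do not determine the subgroups $X$ for primes or groups $Y$ outside the hypotheses of Theorem~\ref{general}.
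\end{remk}

\subsection*{About the proofs}

An irreducible restriction forces the Casimir element of the subalgebra to act by a scalar. Commutators then give quadratic relations, and these reduce the problem to Clifford theory for the graph automorphisms. We use neither the classifications in \cite{Sei,Tes,CT} nor the inductive hypothesis of \cite{CT}.

Several ingredients have precedents over the complex numbers. The quadratic identity for $F$ is the condition for a linear evaluation of the orthogonal Yangian \cite{IKK}, and Karakhanyan and Kirschner \cite{KK} studied the resulting conditions on highest weights. Family (a) is a modular analogue of examples of Kobayashi \cite[Section 3]{Kob}. The pairs in Theorem~\ref{general} are among the shared orbit pairs of Brylinski and Kostant \cite{BK}; see also Panyushev \cite{Pan}. The use of a Heisenberg subalgebra to solve quadratic relations goes back to Joseph \cite{Jos}.

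\section{Preliminaries}

\subsection{Notation}

The $p$-map of $\g$ is the $p$th power in the Clifford algebra. All other products below are taken in $U(\g)$. For $u,v,w\in W$ and $x\in\g$ we have
\[
F(u,u)=q(u)\cc,\quad F(u,v)w=(v,w)u-(u,w)v,\quad[x,F(u,v)]=F(xu,v)+F(u,xv).
\]
For subspaces $D,D'$ of $W$, let $F(D,D')$ be the span of the $F(u,v)$ with $u\in D$, $v\in D'$. Then $\h=F(z^\perp,z^\perp)$. It annihilates $z$ and is fixed pointwise by $\sigma$.

Given a standard basis, order the indices by $1\prec\dots\prec m\prec-m\prec\dots\prec-1$. The element $F_{ab}$ has weight $\varepsilon_a-\varepsilon_b$, where $\varepsilon_{-a}=-\varepsilon_a$. Moreover
\[
F_{a,-a}=0,\qquad F_{aa}+F_{-a,-a}=\cc,\qquad[F_{ab},F_{ba}]=F_{aa}-F_{bb}\quad(b\neq-a).
\]
The subalgebras $\n^+$, $\ft$, $\n^-$ are spanned by the $F_{ab}$ with $a\prec b$, $a=b$, $a\succ b$ respectively. We take $e_i=F_{i,i+1}$ and $f_i=F_{i+1,i}$ for $i\leq n$, together with $e_m=F_{n,-m}$ and $f_m=F_{-m,n}$. We put $h_i=[e_i,f_i]$ and denote the simple roots by $\alpha_i$.

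Define
\[
S(u,v)=\sum_aF(u,w_{-a})F(w_a,v)-(n+\cc)F(u,v).
\]
Any pair of dual bases gives the same sum, and
\begin{equation}\label{equiv}
[x,S(u,v)]=S(xu,v)+S(u,xv).
\end{equation}
A module is quadratic precisely when there is $s\in K$ such that every $S(u,v)$ acts as the scalar $s\cdot(u,v)$.

\begin{lem}\label{Q}
The map $S$ is symmetric. It is the polar form of a quadratic map $Q:W\to U(\g)$ such that $[x,Q(u)]=S(xu,u)$ for $x\in\g$, and such that for every standard basis
\begin{equation}\label{Qsing}
Q(w_1)=-\sum_{a=2}^mF(w_1,w_a)F(w_1,w_{-a}).
\end{equation}
The root vectors occurring in \eqref{Qsing} commute.
\end{lem}

\begin{proof}
A standard basis defines $\Z$-forms of $W$ and $\g$, and $U(\g_\Z)$ is torsion-free. We may therefore check identities over $\mathbb Q$. There $F^0(u,v)=F(u,v)-\frac12(u,v)\cc$ is alternating. Up to $(u,v)$ times a polynomial in $\cc$, the element $S(u,v)$ equals $\sum_aF^0(u,w_{-a})F^0(w_a,v)-nF^0(u,v)$. Hence
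\[
S(u,v)-S(v,u)=\sum_a[F^0(u,w_{-a}),F^0(w_a,v)]-2nF^0(u,v)=0,
\]
since the sum equals $(2m-1)F^0(u,v)+F^0(v,u)$.

The elements $F(w_b,w_a)$ with $b$ fixed and $a\neq\pm b$ commute, so
\[
S(w_b,w_b)=-2\sum_{a>0,\ a\neq|b|}F(w_b,w_a)F(w_b,w_{-a}).
\]
Thus $Q(u)=\frac12S(u,u)$ has coefficients in $U(\g_\Z)$, and it satisfies $[x,Q(u)]=S(xu,u)$. It is equivariant for the split orthogonal group scheme over $\Z$. Its base change to $K$ is therefore independent of the standard basis.
\end{proof}

\subsection{Irreducible modules}\label{modules}

We refer to \cite{Jan} for the general theory. The irreducible modules with $p$-character $\chi$ are those of the finite-dimensional reduced enveloping algebra $U_\chi(\g)$. There are finitely many, so the identity component of the automorphism group of $U_\chi(\g)$ fixes each of them up to isomorphism.

Let $Z_I(\lambda)$ be the quotient of the Verma module with highest weight vector $v^+$ of weight $\lambda$ by the following central elements: $f_i^p-1$ for $i\in I$, and the $p$th powers of the remaining negative root vectors. It has a $p$-character $\chi$ and is free of rank one over $U_\chi(\n^-)$. This algebra is local \cite[3.3, 10.2]{Jan}. On its only irreducible module, which has dimension one, $f_i$ acts as $1$ for $i\in I$ and the other root vectors act as $0$. Let $\psi:Z_I(\lambda)\to K$ be the $\n^-$-homomorphism onto this module with $\psi(v^+)=1$. A submodule of $Z_I(\lambda)$ is proper if and only if it lies in $\ker\psi$. So $Z_I(\lambda)$ has a unique irreducible quotient, which is $L_I(\lambda)$.

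We shall use the following case of \cite[Chapter 5, Corollary 7.6]{SF}.

\begin{lem}\label{induced}
Let $\fq$ be a restricted Lie algebra, $\fz$ an abelian ideal with zero $p$-map, and $V$ an irreducible $\fq$-module with $p$-character $\chi$. Put
\[
\fq_1=\{x\in\fq:\chi([x,\fz])=0\},\qquad V_1=\{v\in V:yv=\chi(y)v\text{ for all }y\in\fz\}.
\]
Then $V_1$ is an irreducible $\fq_1$-module and $\dim V=p^{\dim\fq/\fq_1}\dim V_1$.
\end{lem}

Finally, suppose that operators $x_1,\dots,x_r,y_1,\dots,y_r$ satisfy the canonical commutation relations and have scalar $p$th powers. Then they generate a matrix algebra of degree $p^r$. If all $x_i^p=0$, the common kernel of the $x_i$ on its irreducible module is a line.

\section{Proof of Theorem \ref{main}}

In this section $V$ is an irreducible $\g$-module with $p$-character $\chi$ and $\dim V>1$. We write $c$ for the scalar by which $\cc$ acts, and $\cB$ for the image of $U(\h)$ in $\End(V)$.

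\subsection{Preliminary considerations}

In this subsection we use a standard basis with $z=w_m+w_{-m}$.

\begin{lem}\label{scalar}
If $V$ is quadratic, then every $Q(u)$ acts by a scalar. Conversely, if $Q(z)$ acts by a scalar, then $V$ is quadratic.
\end{lem}

\begin{proof}
The first assertion follows from Lemma~\ref{Q} and Schur's lemma, because $(xu,u)=0$ for all $x\in\g$.

Suppose that $Q(z)$ is a scalar. Bracketing with $F(w_1,w_m)$ gives $S(w_1,z)=0$ on $V$. A further bracket with $F(w_2,w_m)$ gives $S(w_1,w_2)=0$. Now suppose that $S(w_a,w_b)=0$ with $a\neq\pm b$. Bracketing with $F(w_j,w_{-b})$, where $j\neq\pm b$, yields
\[
S(w_a,w_j)=\delta_{j,-a}S(w_{-b},w_b).
\]
Since $m\geq3$ and $S$ is symmetric, repeated use of this rule shows that $S(w_a,w_j)=0$ whenever $j\neq-a$, and that $S(w_a,w_{-a})$ is an operator $C$ independent of $a$. So $S(u,v)=(u,v)C$. By \eqref{equiv}, $C$ commutes with $\g$, and hence it is a scalar.
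\end{proof}

\begin{prop}\label{necessary}
If $\End_\h(V)=K$, then $V$ is quadratic and ${}^\sigma V\not\cong V$.
\end{prop}

\begin{proof}
Since $\h z=0$, the element $Q(z)$ commutes with $\h$. So $V$ is quadratic by Lemma~\ref{scalar}.

An isomorphism $V\to{}^\sigma V$ would commute with $\h$ and so be a scalar. Then $x-\sigma x$ would annihilate $V$ for every $x\in\g$. For $x=F(w_1,w_m)$ this element is $F(w_1,z)$, whose bracket with $F(w_2,w_m)$ is the root vector $\pm F(w_1,w_2)$. An ideal containing one root vector contains them all, since the root system is irreducible and simply laced of rank at least $3$. Thus $\g$ would act through an abelian quotient, contrary to $\dim V>1$.
\end{proof}

\begin{prop}\label{odd}
Let $p$ be odd and $V$ quadratic. If $V|_\h$ is reducible, then ${}^\sigma V\cong V$.
\end{prop}

\begin{proof}
We have $\g=\h\oplus\fp$, where $\fp=F(z^\perp,Kz)$ is the $(-1)$-eigenspace of $\sigma$. Computing with dual bases adapted to $W=z^\perp\oplus Kz$, we find
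\[
S(u,v)\in\tfrac12F(u,z)F(z,v)+U(\h)\qquad(u,v\in z^\perp).
\]
So the product of any two elements of $\fp$ acts as an element of $\cB$. Let $N$ be a proper non-zero $\h$-submodule. Then $N+\fp N$ and $N\cap\fp N$ are $\g$-submodules, whence $V=N\oplus\fp N$. The map equal to $1$ on $N$ and to $-1$ on $\fp N$ is an isomorphism $V\to{}^\sigma V$.
\end{proof}

Characteristic $2$ requires a different argument.

\begin{prop}\label{two}
Let $p=2$ and let $V$ be quadratic. If $c\neq0$ or $\chi\circ\sigma\neq\chi$, then $V|_\h$ is irreducible. Otherwise ${}^\sigma V\cong V$.
\end{prop}

\begin{proof}
For $|a|\leq n$ put $x_a=F(w_a,z)\in\h$ and $y_a=F(w_a,w_m)$. Then $F(w_a,w_{-m})=x_a+y_a$, and $\g$ is spanned by $\h$, $F_{mm}$ and the $y_a$. The element $\sum_{i=1}^mF_{ii}$ acts on $W$ as the identity, so it is central in $\g$. Hence $F_{mm}\in\cB$. Brackets with $\h$ lead from any $y_a$ to all the others. So $V|_\h$ is irreducible as soon as one $y_a$ lies in $\cB$.

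In the relation $S(w_a,z)=0$, all terms lie in $\cB$ except possibly
\[
F(w_a,w_{-m})F(w_m,z)+F(w_a,w_m)F(w_{-m},z)=x_aF_{mm}+y_a\cc.
\]
Therefore $cy_a\in\cB$. Next, $Q(w_a)$ is a scalar, so \eqref{Qsing} gives $y_a(x_a+y_a)\in\cB$. Both $x_a$ and $y_a$ have square zero in the Clifford algebra. Thus $y_a^2$ is a scalar and $x_a^2=\chi(x_a)^2$. We obtain $y_ax_a\in\cB$, and then $\chi(x_a)^2y_a\in\cB$. This proves irreducibility unless $c=0$ and all $\chi(x_a)=0$.

Assume that we are in this remaining case. Then $V$ is a module for $\g/K\cc\cong\Lambda^2W$, a restricted subalgebra of $\mathfrak{gl}(W)$. The transvections $\sigma_t:w\mapsto w+t(w,z)z$, for $t\in K$, preserve the bilinear form and so act on this algebra. We have
\[
\sigma_tF(u,v)-F(u,v)\equiv t\,F\bigl((u,z)v+(v,z)u,\ z\bigr)\pmod{K\cc}.
\]
The first argument on the right lies in $z^\perp$, so the right side lies in the span of the $x_a$ and $\cc$. Hence all $\sigma_t$ fix $\chi$. They form a connected group containing $\sigma=\sigma_1$. Thus $\chi\circ\sigma=\chi$ and ${}^\sigma V\cong V$.

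Finally, $x_a=y_a-\sigma y_a$. So the remaining case is exactly that in which $c=0$ and $\chi\circ\sigma=\chi$.
\end{proof}

\subsection{The quadratic modules}

From now on the standard basis is unrelated to $z$.

\begin{prop}\label{weights}
Let $I$ be one of the sets in Theorem~\textup{\ref{main}(iv)}, and let $\lambda\in\ft^*$. Then $L_I(\lambda)$ is quadratic if and only if \eqref{cong} holds.
\end{prop}

\begin{proof}
For $s\in K$ let $R_s$ be the span of the elements $S(u,v)-s\cdot(u,v)$. It is stable under brackets with $\g$. So $R_sZ_I(\lambda)=U(\n^-)R_sv^+$ is a submodule, and $R_s$ annihilates $L_I(\lambda)$ if and only if $\psi(R_sv^+)=0$.

The number $\psi(S(w_a,w_b)v^+)$ vanishes unless $-\varepsilon_a-\varepsilon_b$ is a non-negative integral combination of the $\alpha_i$ with $i\in I$. These roots are pairwise orthogonal. So the combination is $0$, a single $\alpha_i$, or $\alpha_n+\alpha_m=2\varepsilon_n$. The last occurs only for $p=2$, when $S(w_{-n},w_{-n})=2Q(w_{-n})=0$.

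Consider weight zero, and put $\ell_i=\lambda(F_{ii})$ and $c=\lambda(\cc)$. Then $S(w_i,w_{-i})v^+=s_iv^+$, where
\begin{align*}
s_i&=\ell_i^2+\sum_{a\succ i,\ a\neq-i}\bigl(\ell_i-\lambda(F_{aa})\bigr)-(n+c)\ell_i\\
&=\ell_i^2+(m-i-c)\ell_i+\sum_{j<i}\ell_j-nc.
\end{align*}
Hence for $1\leq i\leq n$,
\[
s_i-s_{i+1}=(\ell_i-\ell_{i+1})(\ell_i+\ell_{i+1}-c+n-i)=a_ib_i.
\]
As $a_mb_m=a_nb_n$, the weight zero conditions hold for some $s$ exactly when all $a_ib_i=0$.

For weight $-\alpha_i$ with $i\leq n$, work in the universal Verma module over the polynomial ring $\Z[\ell_1,\dots,\ell_m,c]$. There $S(w_{i+1},w_{-i})v^+=\beta f_iv^+$ for some polynomial $\beta$. Applying $e_i$ and using \eqref{equiv} gives $\beta a_i=s_i-s_{i+1}$, so $\beta=b_i$. Interchanging $w_m$ and $w_{-m}$ gives the corresponding formula for $i=m$. Since $\psi(f_iv^+)=1$ for $i\in I$, the remaining conditions are $b_i=0$ for $i\in I$.
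\end{proof}

Define $M\in\End(W)$ by $(Mu,v)=\chi(F(u,v))$, and put $\nu=\chi(\cc)$. Then $(Mu,u)=\nu q(u)$, so the adjoint of $M$ is $\nu-M$.

\begin{prop}\label{normal}
Let $V$ be quadratic. Then $V\cong L_I(\lambda)$ for some standard basis, where $(I,\lambda)$ satisfies either \textup{(a)}, or all conditions of \textup{(b)} except possibly \eqref{moved}.
\end{prop}

\begin{proof}
Let $u\neq0$ be singular and choose a standard basis with $w_1=u$. For $a\neq\pm1$, the only eigenvalue of the root vector $F(u,w_a)$ on $V$ is $(Mu,w_a)$. Since $(Mu,u)=0$, formula \eqref{Qsing} shows that the scalar $Q(u)$ equals $-q(Mu)$.

If $u,v$ are singular and orthogonal, then $Q(u+v)-Q(u)-Q(v)=S(u,v)=0$ on $V$. Thus $(Mu,Mv)=0$. The singular vectors in $u^\perp$ span $u^\perp$, so $(\nu-M)Mu\in Ku$. This holds for all singular $u$, and therefore $(\nu-M)M$ is a scalar. Write $(M-r)(M-r')=0$, with $r+r'=\nu$.

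Suppose that $r\neq r'$. If $Mu=ru$, then $\nu q(u)=2rq(u)$, so $q(u)=0$; the same holds for $r'$. Hence there is a standard basis with $Mw_i=rw_i$ and $Mw_{-i}=r'w_{-i}$ for $i>0$. Then $\chi$ vanishes on $\n^\pm$, so $V\cong L_\emptyset(\lambda)$ for some $\lambda$. Also $\chi(h_i)=0$ for $i\leq n$, while $\chi(h_m)=r-r'$. Since $a_i^p-a_i=\chi(h_i)^p$, we get $a_1,\dots,a_n\in\Fp$ and $a_m\notin\Fp$. So $b_1,\dots,b_n$ are non-zero, and Proposition~\ref{weights} gives (a).

Suppose that $r=r'$, and put $M_0=M-r$. Then $M_0^2=0$ and the form $(M_0u,v)$ is alternating. The image $E$ of $M_0$ satisfies $E\subset E^\perp=\ker M_0$. It has a basis $u_1,\dots,u_{2k}$, where $2k\leq m$, such that
\[
(M_0u,v)=\sum_{j=1}^k\bigl((u,u_{2j-1})(v,u_{2j})-(u,u_{2j})(v,u_{2j-1})\bigr).
\]
If $q|_E=0$, Witt's theorem provides a standard basis with $(u_{2j-1},u_{2j})=(w_{-2j},w_{2j-1})$ as ordered pairs, for all $j$.

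Otherwise $p=2$ and $q|_E$ is the square of a non-zero linear form. The symplectic group is transitive on such forms. So we may assume that $q(u_{2k})=1$ and that the other $u_j$ are singular. Witt's theorem now gives the same normal form, except that the last pair is $(w_n,\,w_m+w_{-m})$.

In both cases $\chi(f_i)=1$ for $i$ in the corresponding set $I$ of (b). Also $\chi$ vanishes on all other root vectors and on all $h_i$. Hence $V\cong L_I(\lambda)$ with all $a_i\in\Fp$, and Proposition~\ref{weights} gives \eqref{cong}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Statements (i), (ii) and (iii) are equivalent by Schur's lemma and Propositions \ref{necessary}, \ref{odd} and \ref{two}. By Propositions \ref{weights} and \ref{normal}, it remains to decide which of the modules $V=L_I(\lambda)$ in Proposition~\ref{normal} satisfy ${}^\sigma V\cong V$. For each of them, $M$ has the normal form found in the proof of that proposition.

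If $\chi\circ\sigma\neq\chi$, then ${}^\sigma V\not\cong V$. So assume that $\chi\circ\sigma=\chi$. Then $M$ commutes with the reflection $\sigma$, and $z$ is an eigenvector of $M$. This excludes (a), where all eigenvectors are singular. We must show that ${}^\sigma V\cong V$ if and only if $a_n=a_m$.

For $p=2$ we have $h_m-h_n=\cc$, and the claim follows from Propositions \ref{two} and \ref{necessary}.

Let $p$ be odd. Then $z\in E^\perp$ and $E$ is totally singular, so $2k<m$. In particular $I\subset\{1,\dots,n-1\}$ and $w_{\pm m}\in E^\perp$. The reflections in the non-singular vectors of $E^\perp$ fix $\chi$ and form an irreducible family. So they all give the same twist of $V$. Using the reflection in $w_m+w_{-m}$, we find that ${}^\sigma V\cong L_I(\lambda')$, where $\lambda'$ is obtained from $\lambda$ by interchanging $a_n$ and $a_m$. This is $V$ if $a_n=a_m$.

Conversely, by a theorem of Friedlander and Parshall \cite[10.8]{Jan}, applied to $\so(W)$, an isomorphism $L_I(\lambda)\cong L_I(\lambda')$ forces $\lambda$ and $\lambda'$ to be conjugate under the dot action of the Weyl group of $I$. That action preserves $a_m-a_n$. So $a_m-a_n=a_n-a_m$, as required.
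\end{proof}

\section{Proof of Proposition \ref{dimension}}

Let $p$ be odd. After tensoring with a one-dimensional module we may assume that $c=0$, and regard $V$ as an $\so(W)$-module.

In case (a), $\chi$ is semisimple with centralizer $\mathfrak{gl}_m$. By the Morita theorem of Kac--Weisfeiler and Friedlander--Parshall \cite[7.4]{Jan}, the $U_\chi$-module parabolically induced from the one-dimensional $\mathfrak{gl}_m$-module $\lambda$ is irreducible. It is therefore $V$, and its dimension is $p^{m(m-1)/2}$.

In case (b), put $D=\langle w_{2j},w_{1-2j}:1\leq j\leq k\rangle$. Then $W=D\oplus W'\oplus E$, and $\omega(u,v)=(Mu,v)$ is a symplectic form on $D$. Let $\fq=F(D,W)+F(W',W')$ be the stabilizer of $D$. It has the abelian ideal $\fz=F(D,D)$.

We first show that $V$ is irreducible for $\fq$. Let $\cA$ be the image of $U(\fq)$ in $\End(V)$. For $u\in D$ and $y\in W'$, the fact that $S(u,y)$ is a scalar gives
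\[
\sum_{w_a\in D}F(u,w_a)F(w_{-a},y)\in\cA.
\]
The matrix $(F(w_b,w_a))_{w_a,w_b\in D}$ has commuting entries. The only eigenvalue of its determinant is $\det\omega\neq0$, so the matrix is invertible over $\cA$. Hence $F(E,W')\subset\cA$. The same argument now applies to $y\in E$ and gives $F(E,E)\subset\cA$. This proves the claim.

Apply Lemma~\ref{induced}. Here
\[
\fq_1=\mathfrak{sp}(D)\oplus\so(W')\oplus F(D,W')\oplus\fz,\qquad\dim\fq/\fq_1=k(2k-1).
\]
On $V_1$ we have $[F(u,y),F(u',y')]=-\omega(u,u')(y,y')$ for $u,u'\in D$ and $y,y'\in W'$. So $F(D,W')$ generates a matrix algebra $H\subset\End(V_1)$ of degree $p^{k\dim W'}$. For $u\in D$, the relation $S(u,u)=0$ shows that
\[
\sum_{w_a\in D}F(u,w_{-a})F(u,w_a)
\]
acts on $V_1$ as an element of $H$. On $V_1$ this operator is $F(u,Mu)$. The elements $F(u,Mu)$ act on $D$ by $u'\mapsto\omega(u,u')u$, so they span $\mathfrak{sp}(D)$. Thus $\mathfrak{sp}(D)$ acts through $H$.

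Let $D_+=\langle w_2,w_4,\dots,w_{2k}\rangle$, a Lagrangian subspace of $D$, and let $V_2\subset V_1$ be the common kernel of $F(D_+,W')$. Then $V_1=HV_2$. For any $\so(W')$-submodule $V_3$ of $V_2$, the space $HV_3$ is a $\fq_1$-submodule of dimension $p^{k\dim W'}\dim V_3$. Hence $V_2$ is an irreducible $\so(W')$-module. It is restricted, since $\chi$ vanishes on $\so(W')$.

Finally, $\fz$ commutes with $\so(W')$ and with $F(D_+,W')\subset\n^+$. A $\fz$-eigenvector in $U(\fz)v^+$ therefore lies in $V_2$ and is a highest weight vector for $\so(W')$, of the same weight as $v^+$. So $V_2\cong L'$. The formula follows, because $k(2k-1)+k(2m-4k)=k(2n+1-2k)$.\qed

\section{Proof of Theorem \ref{general}}

Now $X$, $Y$, $V$ are as in Theorem~\ref{general}, with $\g=\Lie(Y)$ and $\h=\Lie(X)$. The algebra $\g$ is simple, so no non-zero element of $\g$ acts on $V$ by a scalar.

Fix maximal tori $T_X\subset T_Y$ and a Chevalley basis of $\g$. Let $\langle\ ,\ \rangle$ be the non-degenerate invariant form with $\langle e_\alpha,e_{-\alpha}\rangle=1$. On $\ft=\Lie(T_Y)$ we have $\langle h_\alpha,\cdot\rangle=d\alpha$. We view $S^2\g$ both as the space of quadratic forms on $\g$ and, by symmetrization, as a subspace of $U(\g)$.

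Let $\cO$ be the $Y$-orbit of the root vectors. It is irreducible, it spans $\g$, and it contains the elements $\xi_\alpha=e_\alpha+h_\alpha-e_{-\alpha}$. Let $R$ be the space of elements of $S^2\g$ that act on $V$ by scalars.

\subsection{Determining the subgroup}

\begin{lem}\label{R}
The space $R$ is $Y$-stable, and its elements vanish on $\cO$.
\end{lem}

\begin{proof}
Clearly $R$ is $\g$-stable. The weights of $S^2\g$ pair with each coroot $\alpha^\vee$ to a value in $[-4,4]$. Since $p>3$, the root subgroup of $\alpha$ acts on $S^2\g$ by $\sum_{j\leq4}t^j(\operatorname{ad}e_\alpha)^j/j!$. So $R$ is $Y$-stable.

Suppose that some element of $R$ does not vanish on $\cO$. A conjugate of it is non-zero at $e_{-\alpha}$, and taking the component of weight $2\alpha$ gives $e_\alpha^2\in R$. As $[h_\alpha,e_\alpha^2]=4e_\alpha^2$, the scalar is zero. The same holds for all elements of $\cO$, so $\chi=0$.

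Let $\lambda$ be the $p$-restricted highest weight of $V$. For $\alpha>0$, the relation $e_\alpha^2e_{-\alpha}^2v^+=0$ gives $\langle\lambda,\alpha^\vee\rangle\equiv0$ or $1\pmod p$. By induction on the height, $\langle\lambda,\alpha^\vee\rangle\in\{0,1\}$ for all $\alpha>0$. Thus $V$ is trivial or minuscule, contrary to assumption.
\end{proof}

Write $\bar\alpha=\alpha|_{T_X}$, and let $\g_\mu$ denote the $T_X$-weight spaces. Let $E_\beta$, for $\beta\in\Phi(X)$, be the root vectors of a Chevalley basis of $\h$.

\begin{lem}\label{roots}
If $V|_\h$ is irreducible, then $X$ is semisimple and $\bar\alpha\in\Phi(X)$ for every $\alpha\in\Phi(Y)$.
\end{lem}

\begin{proof}
By Schur's lemma, $\h$ has zero centralizer in $\g$, and every $\h$-invariant element of $S^2\g$ lies in $R$. In particular the differentials of the roots of $X$ span $\Lie(T_X)^*$. So $X$ is semisimple, and its root lattice has index prime to $p$ in the character group of $T_X$.

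Let $\Phi_i$ be the irreducible components of $\Phi(X)$. Let $(\ ,\ )_i$ be the Weyl-invariant form that vanishes on the other components and gives the short roots of $\Phi_i$ squared length $2$. It takes values in $\Z_{(p)}$ on characters. Hence the corresponding Casimir element
\[
\Omega_i=\Omega_i^0+\sum_{\beta\in\Phi_i}\tfrac12(\beta,\beta)_i\,E_\beta E_{-\beta}\in S^2\h
\]
is defined over $\Z_{(p)}$ and is $\h$-invariant. Here $\Omega_i^0\in S^2\Lie(T_X)$ is the form $\mu\mapsto(\mu,\mu)_i$. If $\bar\alpha\notin\Phi_i$, then $\Omega_i(\xi_\alpha)=(\bar\alpha,\bar\alpha)_i$. Lemma~\ref{R} therefore gives
\begin{equation}\label{null}
(\mu,\mu)_i\equiv0\pmod p\quad\text{for every $T_X$-weight $\mu\notin\Phi_i$ of $\g$.}
\end{equation}

We claim that a weight of $\g$ of the form $\mu=\beta+\gamma$, with $\beta,\gamma\in\Phi(X)$, lies in $\Phi(X)\cup\{0\}$. Suppose not, and let $\beta\in\Phi_i$. If $\gamma$ is orthogonal to $\beta$, or is a root of $\Phi_i$ of the same length, then $(\mu,\mu)_i$ is a positive integer with no prime factor other than $2$ and $3$. This contradicts \eqref{null}. So $\beta,\gamma\in\Phi_i$ have different lengths, and $(\beta,\gamma)_i>0$ because $\mu$ is not a root. Then $\delta=\beta-\gamma$ is a short root with $\langle\mu,\delta^\vee\rangle\in\{\pm2,\pm4\}$. Thus $[E_\delta,E_{-\delta}]$ is non-zero on $\g_\mu$, and one of $\mu+\delta=2\beta$ and $\mu-\delta=2\gamma$ is a weight. This again contradicts \eqref{null}, and the claim follows.

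So the sum of the $\g_\mu$ with $\mu\in\Phi(X)\cup\{0\}$ is $\h$-stable. Its orthogonal complement $\g'$, the sum of the other weight spaces, is $\h$-stable too. Let $x'$ be the projection of $x$ to $\g'$. The quadratic form $\langle x',x'\rangle$ is $\h$-invariant, and it takes the value $-2$ at $\xi_\alpha$ if $e_\alpha\in\g'$. By Lemma~\ref{R}, $\g'=0$.

It remains to exclude $\bar\alpha=0$. In that case $e=e_\alpha$ is orthogonal to $\h$, so $\Omega_i(e+x)=\Omega_i(x)$ for all $x$. As $\Omega_i$ vanishes on $\cO$, it vanishes on the tangent space at $e$, which contains $[\g,e]$.

Since $e$ does not centralize $\h$, we have $[E_\beta,e]\neq0$ for some $i$ and some $\beta\in\Phi_i$. Then also $[E_{-\beta},e]\neq0$. Otherwise we would have $[E_{-\beta},[E_\beta,[E_\beta,e]]]=-2[E_\beta,e]\neq0$, although $2\beta$ is not a weight. Choose $y_\pm\in\g_{\mp\beta}$ with $\langle[y_\pm,e],E_{\pm\beta}\rangle\neq0$. Then
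\[
\Omega_i([y_++y_-,e])=(\beta,\beta)_i\,\langle[y_+,e],E_\beta\rangle\,\langle[y_-,e],E_{-\beta}\rangle\neq0,
\]
a contradiction.
\end{proof}

\begin{prop}\label{folding}
If $V|_\h$ is irreducible, then conditions \textup{(i)--(iii)} of Theorem~\textup{\ref{general}} hold.
\end{prop}

\begin{proof}
By Lemma~\ref{roots}, $\g_0=\ft$, and a general cocharacter of $T_X$ defines compatible positive systems for $X$ and $Y$. The weights on $\g$ of the $\mathrm{SL}_2$ attached to $\beta\in\Phi(X)$ lie in $[-3,3]$. So $\g$ is a direct sum of restricted irreducible modules for this group, and
\begin{equation}\label{onto}
\g_\gamma=[E_\beta,\g_{\gamma-\beta}]\quad\text{whenever }\langle\gamma,\beta^\vee\rangle>0.
\end{equation}
If $\gamma\in\Phi(X)$ is positive and not simple, it follows that $\g_\gamma$ is spanned by commutators of positive root vectors of $\g$. Hence simple roots of $Y$ restrict to simple roots of $X$, and restriction preserves heights.

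For a simple root $\beta$ of $X$, the set $\Pi_\beta=\{\alpha:\bar\alpha=\beta\}$ thus consists of simple roots. They are pairwise orthogonal, because $2\beta$ is not a weight. By \eqref{onto}, $\g_\beta=[E_\beta,\ft]$. So every $e_\alpha$ with $\alpha\in\Pi_\beta$ occurs in $E_\beta$, and after rescaling $E_\beta=\sum_{\alpha\in\Pi_\beta}e_\alpha$.

The $\mathrm{SL}_2$ attached to $\beta$ maps into the derived group of $C_Y((\ker\beta)^\circ)$, whose roots are $\pm\Pi_\beta$. Since $\langle\alpha,\beta^\vee\rangle=2$ for $\alpha\in\Pi_\beta$, we get $\beta^\vee=\sum_{\alpha\in\Pi_\beta}\alpha^\vee$. Consequently $E_{-\beta}=\sum_{\alpha\in\Pi_\beta}e_{-\alpha}$, and the root subgroups of $X$ for $\pm\beta$ are embedded diagonally in those for $\pm\Pi_\beta$.

Colour the Dynkin diagram of $Y$ by the sets $\Pi_\beta$. For $\beta'\neq\beta$, each node of $\Pi_{\beta'}$ has exactly $-\langle\beta',\beta^\vee\rangle$ neighbours in $\Pi_\beta$. The diagram is a tree. So any two nodes of the same colour are related by a colour-preserving automorphism, constructed by matching neighbours outwards from the two nodes. Thus the $\Pi_\beta$ are the orbits of the group $\Gamma$ of colour-preserving automorphisms, and $X=Y^\Gamma$. Now $\Gamma\neq1$, and no orbit contains adjacent nodes. This leaves the list in (i).

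Condition (ii) follows from Schur's lemma. For (iii), an isomorphism $V\to{}^\gamma V$ commutes with $\h$ and so is a scalar. Then every $x-\gamma x$ annihilates $V$, which forces $\gamma=1$.
\end{proof}

\subsection{The converse}

Assume now that (i) holds, and let $\Omega\in S^2\h$ be the Casimir element. For $(B_n,D_{n+1})$, the image of $Q(z)$ in $U(\so(W))$ is a non-zero multiple of the difference of the Casimir elements of $\g$ and $\h$, taken for the same form. By Lemma~\ref{scalar}, (ii) means that $V$ is quadratic, and Theorem~\ref{main} applies. So we consider only the other three pairs.

Write $\g=\h\oplus\fm$ with $\fm=\h^\perp$. As a module for $X\times\Gamma$ we have $\fm=N\otimes E$. Here $N$ is the Weyl module whose highest weight is the highest short root, and $E$ is the reflection representation of $\Gamma$. Let $P$ be the $Y$-submodule of $S^2\g$ generated by $\Omega$.

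\begin{lem}\label{theta}
The images in $S^2(\g/\h)=S^2\fm$ of the elements $[x,[y,\Omega]]$, for $x,y\in\fm$, span a space containing $S^2N\otimes S^2E$.
\end{lem}

\begin{proof}
Write $\Omega=\sum x_jx^j$ using dual bases of $\h$. The image of $[x,[y,\Omega]]$ is $2\Theta(xy)$, where $\Theta(xy)=\sum[x_j,x][x^j,y]$. It suffices to prove that $\Theta$ is invertible on $S^2N$.

This operator is defined over $\Z_{(p)}$. In characteristic zero it acts on a summand of highest weight $\eta$ by $\frac12(\eta,\eta+2\rho)-(\mu,\mu+2\rho)$, where $\mu$ is the highest short root. With $(\mu,\mu)=2$, the values are as follows.
\[
\begin{array}{c|l|l}
X&\text{highest weights of }S^2N&\text{eigenvalues of }\Theta\\ \hline
C_n&2\omega_2,\ \omega_4\ (n\geq4),\ \omega_2\ (n\geq3),\ 0&2,\ -4,\ -2n,\ -4n\\
F_4&2\omega_4,\ \omega_4,\ 0&2,\ -12,\ -24\\
G_2&2\omega_1,\ 0&2,\ -12
\end{array}
\]
By our hypotheses on $p$, the determinant is a unit in $\Z_{(p)}$.
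\end{proof}

\begin{prop}\label{sufficient}
If \textup{(ii)} and \textup{(iii)} hold, then $V|_\h$ is irreducible.
\end{prop}

\begin{proof}
Let $\cA$ be the quotient of $U(\g)$ by the ideal generated by $[\g,\Omega]$, with its standard filtration. The group $\Gamma$ acts on $\cA$, and $V$ is an $\cA$-module by (ii).

By Lemma~\ref{theta}, $\operatorname{gr}\cA/\h\operatorname{gr}\cA$ is a quotient of $S(N\otimes E)/(S^2N\otimes S^2E)$. In this algebra, products are alternating in the factors from $E$. Its component of degree $j$ is therefore a quotient of $N^{\otimes j}\otimes\Lambda^jE$, which has no $\Gamma$-invariants for $j>0$. Since $p\nmid|\Gamma|$, induction on the degree shows that $\h$ generates $(\operatorname{gr}\cA)^\Gamma$, and hence $\cA^\Gamma$.

Let $v,v'\in V$ with $v\neq0$. By (iii), the twists of $V$ are pairwise non-isomorphic. The density theorem gives $a\in\cA$ with $av=v'$ and $\gamma(a)v=0$ for all $\gamma\neq1$. Then $\sum_\gamma\gamma(a)$ lies in the image of $U(\h)$ and sends $v$ to $v'$.
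\end{proof}

\subsection{Modules of minimal dimension and conclusion}

\begin{prop}\label{minimal}
Suppose that $\chi\neq0$. Then $\Omega$ acts on $V$ by a scalar if and only if $\dim V=p^d$.
\end{prop}

\begin{proof}
We first describe the weights of $P$. In characteristic zero, the projection of $\cO$ to $\h$ consists of nilpotent elements for each of our three pairs \cite{BK}. So $\Omega$ vanishes on $\cO$, and this identity reduces modulo $p$. Hence all elements of $P$ vanish on $\cO$.

A weight of $S^2\g$ that is neither zero nor a root has the form $\alpha+\beta$ with $\langle\alpha,\beta^\vee\rangle\geq0$. If $\langle\alpha,\beta^\vee\rangle>0$, its weight space is spanned by $e_\alpha e_\beta$, which does not vanish on $\cO$. So every weight of $P$ is zero, a root, or a sum of two orthogonal roots.

As $\cO$ spans $\g$, there is a maximal torus of $Y$ with a root $\alpha$ such that $\chi(e_\alpha)\neq0$. We use this torus for $\ft$ and the root vectors below. The operator $e_\alpha$ is invertible on $V$. Let $\g=\bigoplus_{j=-2}^2\g(j)$ be the grading by $\alpha^\vee$. Then $\n=\g(1)\oplus Ke_\alpha$ is a Heisenberg algebra of dimension $2d-1$.

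Let $\mathfrak s$ be $\ft$ or $Kh_\alpha$. We claim that every irreducible $(\mathfrak s+\n)$-module with $p$-character $\chi$ has dimension $p^d$. Apply Lemma~\ref{induced} with $\fz=Ke_\alpha$. The stabilizer is $\mathfrak s'+\n$, where $\mathfrak s'=\mathfrak s\cap\ker d\alpha$, and it has codimension one. On $V_1$, the algebra $\n$ generates a matrix algebra $H$ of degree $p^{d-1}$. Each element of $\mathfrak s'$ differs from a combination of the products $e_\gamma e_{\alpha-\gamma}\in H$ by an operator that commutes with $H$. This difference also commutes with $\mathfrak s'$, so it is a scalar. Hence $\dim V_1=p^{d-1}$, which proves the claim.

Suppose that $\Omega$ acts by a scalar, so that $P\subset R$. By Lemma~\ref{theta}, twice a short root of $X$ is a $T_X$-weight of $P$. Therefore some sum of two orthogonal roots is a weight of $P$. The Weyl group and $\Gamma$ together are transitive on orthogonal pairs of roots, and $P$ is $\Gamma$-stable. So every such sum is a weight of $P$.

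Let $\beta\perp\alpha$ and $0\neq r\in P_{\alpha+\beta}$. Then $r\in t\,e_\alpha e_\beta+S^2\g(1)$ for some $t\in K$. Here $t\neq0$, because $\cO$ projects onto $\g(-1)$. Also $r$ acts as zero, since it acts by a scalar and $[h_\beta,r]=2r$. Thus $e_\beta$ lies in the image $\mathcal C$ of $U(\ft+\n)$ in $\End(V)$, and so $\g(0)\subset\mathcal C$.

Bracketing $r$ with $y\in\g(-1)$ now gives $e_\alpha[y,e_\beta]\in\mathcal C$. The elements $[y,e_\beta]$ span $\g(-1)$, and $[\g(-1),\g(-1)]=\g(-2)$. So $\g\subset\mathcal C$. Therefore $V$ is irreducible for $\ft+\n$, and $\dim V=p^d$.

Conversely, suppose that $\dim V=p^d$. By the claim, $V$ is irreducible for $Kh_\alpha+\n$. Let $r\in P_{\alpha+\beta}$ with $\beta\perp\alpha$. Every weight of $P$ pairs with $\alpha^\vee$ to at most $2$, so $r$ commutes with $\n$. Thus $re_\alpha^{-1}$ commutes with $Kh_\alpha+\n$ and is a scalar. Bracketing with $h_\beta$ shows that this scalar is zero.

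It follows that the only weights of the $Y$-module $P/(P\cap R)$ are roots and zero. The Weyl modules $\g$ and $K$ are irreducible, so this quotient is a direct sum of copies of them. It is generated by an $X$-fixed vector, and $\g^X=0$, so $Y$ acts trivially on it. Hence $[\g,\Omega]$ acts on $V$ by scalars. Since $\g=[\g,\g]$, these scalars vanish. By Schur's lemma, $\Omega$ acts by a scalar.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{general}}]
The conditions are necessary by Proposition~\ref{folding}. They are sufficient by Theorem~\ref{main} for the first pair, and by Proposition~\ref{sufficient} for the others. The final assertion is Proposition~\ref{minimal}.
\end{proof}

\end{document}
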